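\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[A short proof for sets with no unique sums]
{A Short Proof of the Second-Logarithm Lower Bound for Sets with No
Unique Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B13, 11B34, 05D40}
\keywords{Unique sums, rectification, difference graphs, random
sampling, finite Abelian groups}

\begin{document}

\begin{abstract}
Let \(G\) be a finite Abelian group whose order has least prime divisor
\(q\), and let \(A\subseteq G\) be a set of \(n\geq2\) elements with no
unique sum.  Cao and Yuan proved that \(n\gg\log q\,\log\log q\).  We
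give a short, self-contained proof of their theorem, with a larger
explicit constant, through the stronger inequality
\[
 \log q\leq96\sqrt n\,(\log n)^2.
\]
The proof counts the connected components of a graph on \(A\).  Its
tools are the pigeonhole principle and one first-moment estimate.  As a
secondary result, the same two lemmas give
\(n\gg(\log q/\log\log q)^2\), a bound obtained for groups of prime
order by Hou and Yang.
\end{abstract}

\maketitle

\section{Introduction}

A subset \(A\) of an Abelian group has \emph{no unique sum} if any
\(a,b\in A\) admit \(c,d\in A\) with
\[
 a+b=c+d,\qquad \{a,b\}\neq\{c,d\}.
\]
Unordered pairs are understood as multisets, so the case \(a=b\) is
included.  For an odd prime \(p\), let \(m(p)\) be the least size of
such a set \(A\subseteq\Z/p\Z\) with \(|A|\geq2\).  For a nontrivial
finite Abelian group \(G\), we write \(q(G)\) for the smallest prime
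dividing \(|G|\).  All logarithms are natural.

The problem of estimating \(m(p)\) was posed by Kopparty and appears as
Problem~27 in \cite{Green}.  Bedert \cite{Bedert} showed that
\(m(p)/\log p\to\infty\) and that \(m(p)\ll(\log p)^2\).  Cao and Yuan
\cite{CaoYuan} obtained
\[
 m(p)\geq c_*\log p\,\log\log p,\qquad c_*\approx2.5\cdot10^{-20},
\]
together with the corresponding bound for all groups with \(q(G)>2\).
They combine a determinant estimate with a refinement of Bedert's
density increment and an entropy coding argument.  Hou and Yang
\cite{HouYang} then proved
\begin{equation}\label{eq:hou-yang}
 m(p)\geq2^{-80}\left(\frac{\log p}{\log\log p}\right)^2
 \qquad(p\geq64)
\end{equation}
by compressing the integer lattice of additive relations of a minimal
set with no unique sum.

The purpose of this paper is to give a simpler proof of the Cao--Yuan
theorem than either of these.

\begin{theorem}\label{thm:main}
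If \(p\) is prime and \(A\subseteq\Z/p\Z\) has at least two elements and
no unique sum, then
\[
 |A|\geq10^{-8}\log p\,\log\log p.
\]
\end{theorem}

We work in a general finite Abelian group from the start.

\begin{theorem}\label{thm:general}
Let \(G\) be a finite Abelian group, let \(A\subseteq G\) have
\(n\geq2\) elements and no unique sum, and put \(q=q(G)\).  Then
\begin{equation}\label{eq:key}
 \log q\leq96\sqrt n\,(\log n)^2,
\end{equation}
and consequently
\begin{equation}\label{eq:general}
 n\geq10^{-8}\log q\,\log\log q.
\end{equation}
\end{theorem}

Since \(10^{-8}>c_*\), these statements contain
\cite[Theorems~1.1 and~1.2]{CaoYuan}.  With Bedert's upper bound,
\eqref{eq:key} also recovers the conclusion
\(m(p)=(\log p)^{2+o(1)}\) of Hou and Yang.  A small variation removes
one logarithm from \eqref{eq:key} and gives \eqref{eq:hou-yang} for
general groups.  It is not needed for the two theorems above.

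\begin{theorem}\label{thm:refined}
Under the hypotheses of Theorem~\ref{thm:general}, if \(q>2\), then
\[
 n\geq2^{-21}\left(\frac{\log q}{\log\log q}\right)^2.
\]
\end{theorem}

Here is the idea.  Given \(S\subseteq A\), join two points of \(A\) when
their difference lies in \(S-S\).  If \((8n)^{|S|}<q\), the pigeonhole
principle lets us order the components of this graph compatibly with
addition.  Let \(z\) and \(w\) be the largest points of two components.
A second representation \(z+w=u+v\) cannot have \(v\) in the component
of \(z\) and \(u\) in that of \(w\).  Since \(z-v=u-w\), adding \(u\)
and \(w\) to \(S\) therefore merges components.  A sampling lemma finds
\(O(\sqrt n)\) points that make a third of all components merge at once.
This can happen only \(O(\log n)\) times, so the condition
\((8n)^{|S|}<q\) fails for some \(S\) of size \(O(\sqrt n\log n)\).

Choosing extremal points in this problem is an idea of Bedert, and
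merging blocks by a sample of square-root size is the strategy of Hou
and Yang.  Remark~\ref{rem:attribution} gives the details of these debts
and of what is different here.

Sections~\ref{sec:selector} and~\ref{sec:sampling} contain the two
lemmas.  The merging step is proved in Section~\ref{sec:merging} and
iterated in Section~\ref{sec:conclusion}.  Theorem~\ref{thm:refined} is
deferred to Appendix~\ref{app:refined}.

\section{Rectification and extremal points}\label{sec:selector}

From now on \(G\) is a nontrivial finite Abelian group and \(q=q(G)\).
For \(S\subseteq G\) and an integer \(h\geq1\), let \(P(S,h)\) be the
set of all sums of at most \(h\) elements of \(S-S\), with repetition
allowed.  This set is symmetric and contains the empty sum \(0\).

\begin{lemma}[Extremal points]\label{lem:selector}
Suppose that \((8h)^{|S|}<q\).  Let \(X_1,\dots,X_r\subseteq G\) be
nonempty sets, each contained in a translate of \(P(S,h)\).  Then there
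are points \(z_i\in X_i\) such that, for all \(i\) and \(j\), equal or
not,
\[
 x\in X_i,\quad y\in X_j,\quad x+y=z_i+z_j
 \qquad\Longrightarrow\qquad x=z_i,\quad y=z_j.
\]
\end{lemma}

\begin{proof}
The statement is unaffected by translating the sets \(X_i\) separately,
so assume that they all lie in \(P=P(S,h)\).  Call a homomorphism
\(\gamma:G\to\R/\Z\) \emph{small} if \(\|\gamma(s)\|<1/(8h)\) for all
\(s\in S\), where \(\|\cdot\|\) is the distance to the nearest integer.

Every nonzero \(g\in G\) has nonzero image under some small
homomorphism.  Indeed, take any homomorphism \(\chi:G\to\R/\Z\) with
\(\chi(g)\neq0\), and cut \((\R/\Z)^S\) into \((8h)^{|S|}<q\) half-open
cubes of side \(1/(8h)\).  Two of the values \(t=0,\dots,q-1\) put the
point \((t\chi(s))_{s\in S}\) in the same cube.  Subtracting, we find
that \(t\chi\) is small for some \(1\leq t<q\).  Such a \(t\) is coprime
to \(|G|\), so \(t\chi(g)\neq0\).

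Let \(\gamma_1,\dots,\gamma_d\) be all the small homomorphisms.  For
\(x\in P\), the point \((\gamma_1(x),\dots,\gamma_d(x))\) has a lift
\(\phi(x)\in(-\frac14,\frac14)^d\), and \(\phi\) is injective by the
preceding paragraph.  If four elements of \(P\) satisfy \(x+y=x'+y'\),
then
\[
 \phi(x)+\phi(y)-\phi(x')-\phi(y')\in\Z^d\cap(-1,1)^d=\{0\}.
\]
Choose \(z_i\in X_i\) to maximize \(\phi\) in the lexicographic order.
This order is compatible with addition.  Hence, for \(x\in X_i\) and
\(y\in X_j\), the equality \(\phi(x)+\phi(y)=\phi(z_i)+\phi(z_j)\)
forces \(x=z_i\) and \(y=z_j\).
\end{proof}

\section{A symmetric sampling lemma}\label{sec:sampling}

Let \(Z\subseteq V\) be nonempty finite sets and let
\(f:Z\times Z\to V\).  We say that a set \(T\subseteq V\)
\emph{captures} \(z\in Z\) if \(f(z,w)\in T\) for some \(w\in T\cap Z\).

\begin{lemma}[Symmetric sampling]\label{lem:sampling}
If \(f(z,w)=f(w,z)\) for all \(z,w\in Z\), then some \(T\subseteq V\)
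with \(|T|\leq4\sqrt{|V|}\) captures at least a third of the elements
of \(Z\).
\end{lemma}

\begin{proof}
Put \(k=\lceil\sqrt{|V|}\,\rceil\leq2\sqrt{|V|}\), and let \(\theta\) be
the largest proportion of \(Z\) captured by a set of size at most
\(2k\).  Let \(z\in Z\), and let \(U\subseteq V\) have size at most
\(k\).  By symmetry, \(U\cup\{z\}\) captures every \(w\) with
\(f(z,w)\in U\).  Therefore
\begin{equation}\label{eq:spread}
 |\{w\in Z:f(z,w)\in U\}|\leq\theta|Z|.
\end{equation}

Choose \(w_1,\dots,w_k\in Z\) and \(u_1,\dots,u_k\in V\) uniformly and
independently, and let \(T\) be the set of chosen points.  Fix
\(z\in Z\) and put
\[
 U_z=\{f(z,w_1),\dots,f(z,w_k)\}.
\]
By \eqref{eq:spread}, each term in this list differs from all earlier
terms with probability at least \(1-\theta\).  Thus
\(\mathbb E|U_z|\geq(1-\theta)k\).  The set \(T\) captures \(z\) if some
\(u_i\) lies in \(U_z\).  Conditionally on \(w_1,\dots,w_k\), this has
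probability
\[
 1-\left(1-\frac{|U_z|}{|V|}\right)^k
 \geq1-e^{-|U_z|/k}\geq\frac{|U_z|}{2k},
\]
because \(|V|\leq k^2\) and \(1-e^{-x}\geq x/2\) on \([0,1]\).  The
expected proportion of \(Z\) captured by \(T\) is therefore at least
\((1-\theta)/2\).  Hence \(\theta\geq(1-\theta)/2\), that is,
\(\theta\geq1/3\).
\end{proof}

\section{Difference graphs and the merging step}\label{sec:merging}

Fix a set \(A\subseteq G\) with \(n\geq2\) elements and no unique sum.
For \(S\subseteq A\), let \(\Gamma_S\) be the graph on \(A\) in which
distinct points \(a,b\) are adjacent when \(a-b\in S-S\).  Let \(r(S)\)
be its number of connected components.

\begin{proposition}[Merging components]\label{prop:merging}
If \((8n)^{|S|}<q\), then there is a set \(T\subseteq A\) with
\[
 |T|\leq4\sqrt n,\qquad r(S\cup T)\leq\frac56\,r(S).
\]
\end{proposition}

\begin{proof}
Write \([a]\) for the component of \(a\) in \(\Gamma_S\).  A path has
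fewer than \(n\) edges, so \([a]\subseteq a+P(S,n)\).  Apply
Lemma~\ref{lem:selector} to the components, and let \(Z\) be the set of
selected points, one from each component.

For every unordered pair \(\{z,w\}\) from \(Z\), including those with
\(z=w\), fix a second representation
\[
 z+w=u+v,\qquad u,v\in A,\qquad \{u,v\}\neq\{z,w\}.
\]
Name its terms so that \(v\notin[z]\cup[w]\) if this is possible, and
put \(f(z,w)=f(w,z)=u\).  Let \(T\) be given by
Lemma~\ref{lem:sampling} with \(V=A\).

Suppose that \(T\) captures \(z\).  We claim that some edge of
\(\Gamma_{S\cup T}\) leaves \([z]\).  Take \(w\in T\cap Z\) with
\(u=f(z,w)\in T\).  The corresponding \(v\) satisfies
\[
 z-v=u-w\in T-T.
\]
If \(v\notin[z]\), then \(zv\) is the required edge.  If \(v\in[z]\),
then \(u\in[z]\cup[w]\) by the naming rule, while \(u\notin[w]\) by
Lemma~\ref{lem:selector}.  Thus \(u\in[z]\neq[w]\), and \(uw\) is the
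required edge.

Let \(\ell\) be the number of components of \(\Gamma_S\) that are joined
to another one in \(\Gamma_{S\cup T}\).  We have shown that
\(\ell\geq r(S)/3\).  These components merge in groups of at least two,
so \(r(S\cup T)\leq r(S)-\ell/2\leq\frac56r(S)\).
\end{proof}

\section{Proofs of the main theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Start with \(S=\varnothing\), so that \(r(S)=n\).  As long as
\((8n)^{|S|}<q\), replace \(S\) by the set \(S\cup T\) of
Proposition~\ref{prop:merging}.  After \(j\) steps,
\[
 |S|\leq4j\sqrt n,\qquad 1\leq r(S)\leq(5/6)^jn\leq e^{-j/6}n.
\]
The process therefore stops after at most \(6\log n\) steps.  At that
point
\[
 \log q\leq|S|\log(8n)\leq24\sqrt n\,\log n\,\log(8n).
\]
Since \(8n\leq n^4\), this proves \eqref{eq:key}.

To deduce \eqref{eq:general}, put \(L=\log q\).  There is nothing to
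prove if \(L\leq1\) or \(n\geq L^2\).  Otherwise \(\log n<2\log L\).
Using \eqref{eq:key} and then \(L=e^{\log L}\geq(\log L)^5/120\), we get
\[
 n\geq\frac{L^2}{384^2(\log L)^4}
  \geq\frac{L\log L}{120\cdot384^2}
  \geq10^{-8}L\log L.
\]
Theorem~\ref{thm:main} is the case \(G=\Z/p\Z\).
\end{proof}

\begin{remark}[Attribution and comparison]\label{rem:attribution}
Rectification by the pigeonhole principle is classical; see Straus
\cite{Straus}, and \cite{BLR,Lev} for sharper and more general forms.
Selecting an extremal point from each rectified piece of \(A\), so that
a second representation must leave the two pieces, is due to Bedert
\cite{Bedert}.  Lemma~\ref{lem:selector} is a version of that device, in
the form used in \cite[Lemma~3.2]{CaoYuan}, for pieces that may be large
but have few generators.

The closest earlier argument is that of Hou and Yang \cite{HouYang}.
They also find an escaping relation for each pair of blocks, use two
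independent samples of square-root size, and eliminate a fixed
proportion of the blocks in each round.  A similar scheme of sampling
and counting components was used for three-query locally correctable
codes by Dvir, Saraf and Wigderson \cite{DSW}, building on the random
restrictions of Katz and Trevisan \cite{KT}.

Three changes account for the simplification relative to
\cite{HouYang}.  First, our blocks are components of a graph on \(A\)
itself.  The trivial bound on the length of a path then replaces the
lattice quotients, unit pivots, short forests and height estimates.
Second, Lemma~\ref{lem:selector} applies to blocks of any size, so it
both supplies the escaping relations and ends the proof.  We need no
minimal subset, rank computation, determinant, or separate treatment of
large blocks.  Third, Lemma~\ref{lem:sampling} holds for every symmetric
function.  This removes the distinction between repeated and distinct
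targets, as well as the variance estimate.
\end{remark}

\appendix
\section{Saving one logarithm}\label{app:refined}

To prove Theorem~\ref{thm:refined}, we sample only from a set \(Z\) of
representatives of the blocks, so that the samples shrink geometrically.
The price is that the radius of the blocks must be tracked.  As in
\cite{HouYang}, we merge only along short paths.  The set \(A\) is as in
Section~\ref{sec:merging}.

\begin{proposition}[Merging translates]\label{prop:cover}
Suppose that \((8h)^{|S|}<q\) and \(Z\subseteq A\subseteq Z+P(S,h)\).
Then there are sets \(T,Z'\subseteq Z\) with
\[
 |T|\leq4\sqrt{|Z|},\qquad |Z'|\leq\frac56|Z|,\qquad
 A\subseteq Z'+P(S\cup T,6h).
\]
\end{proposition}

\begin{proof}
The nonempty sets \(X_z=A\cap(z+P(S,h))\), \(z\in Z\), cover \(A\).
Select \(x_z\in X_z\) by Lemma~\ref{lem:selector}.  For each unordered
pair \(\{z,w\}\) from \(Z\), take a second representation of
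\(x_z+x_w\), and choose \(u,v\in Z\) so that its two terms lie in
\(X_u\) and \(X_v\).  By the lemma and the definition of these sets,
\[
 \{u,v\}\neq\{z,w\},\qquad z+w-u-v\in P(S,4h).
\]
Name \(u,v\) so that \(v\notin\{z,w\}\) if this is possible, and put
\(f(z,w)=f(w,z)=u\).  Let \(T\) be given by Lemma~\ref{lem:sampling}
with \(V=Z\).

Join distinct points of \(Z\) when their difference lies in
\(P(S\cup T,5h)\).  Suppose that \(z\) is captured, with \(w\in T\) and
\(u=f(z,w)\in T\).  Then
\[
 z-v\in P(S,4h)+(u-w)\subseteq P(S\cup T,5h),
\]
so \(z\) is adjacent to \(v\) unless \(v=z\).  If \(v=z\), then
\(u\in\{z,w\}\) and \(u\neq w\).  In that case \(u=z\neq w\) and
\(w-z\in P(S,4h)\), so \(z\) is adjacent to \(w\).  Thus at least a
third of the vertices are not isolated.

In each component with more than one vertex, properly two-colour a
spanning tree and delete a largest colour class.  The remaining set
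\(Z'\) has size at most \(\frac56|Z|\), and every deleted vertex has a
neighbour in \(Z'\).  Hence \(Z\subseteq Z'+P(S\cup T,5h)\), which gives
the required cover of \(A\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Start with \((Z,S,h)=(A,\varnothing,1)\).  As long as \((8h)^{|S|}<q\),
use Proposition~\ref{prop:cover} to pass to \((Z',S\cup T,6h)\).  After
\(j\) steps we have \(1\leq|Z|\leq(5/6)^jn\), so the process stops at
some \(j\leq6\log n\).  Since \(6\log6<11\) and \(\sqrt{5/6}<11/12\),
the final state satisfies
\[
 8h=8\cdot6^j\leq n^{14},\qquad
 |S|\leq4\sqrt n\sum_{i\geq0}(5/6)^{i/2}\leq48\sqrt n.
\]
With \(L=\log q\), it follows that
\[
 L\leq|S|\log(8h)\leq672\sqrt n\,\log n.
\]
If \(n<L^2\), this gives \(n\geq L^2/(1344\log L)^2\).  The same bound
holds if \(n\geq L^2\), because \(1344\log L\geq1344\log\log3>1\).
Finally, \(1344^2<2^{21}\).
\end{proof}

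\end{document}
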